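\documentclass{amsproc}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{conjecture}{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{remark}{Remark}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cO{{\mathcal O}}
\def\cV{{\mathcal V}}
\def\cW{{\mathcal W}}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Finiteness of the Dynkin diagram of a Flag-Type manifold]{A short proof that the Dynkin diagram of a Flag-Type manifold is finite}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Mu\~noz, Occhetta, Sol\'a Conde and Watanabe attached a Dynkin diagram to every Fano manifold with nef tangent bundle whose elementary contractions are smooth $\P^1$-fibrations, and proved that it is the diagram of a semisimple Lie algebra. We derive their theorem from one observation: a sum of relative canonical divisors having cohomology in the highest possible degree is negative on the fibers of all the fibrations. The proof involves no reflection group and no classification in low Picard number, and it applies to projective varieties in any characteristic. We also give a direct proof of their result on diagrams of type $A_n$.
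\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

After Mori characterized projective spaces by the ampleness of their tangent bundle \cite{Mo}, it was natural to ask what happens when this bundle is only nef. The work of Demailly, Peternell and Schneider \cite{DPS} reduces the question to Fano manifolds, for which the expected answer was formulated in \cite{CP}:

\begin{conjecture}[Campana--Peternell]\label{conj:CP}
Every complex Fano manifold with nef tangent bundle is rational homogeneous.
\end{conjecture}

Mu\~noz, Occhetta, Sol\'a Conde and Watanabe \cite{MOSW} approached it through {\it Flag-Type manifolds}, or {\it FT-manifolds}. These are the Fano manifolds $X$ with nef tangent bundle that, like the complete flag manifolds $G/B$, have only smooth $\P^1$-fibrations as elementary contractions. If $K_i$ and $\Gamma_i$ denote the relative canonical divisors and the fibers of these contractions, the matrix $(-K_i\cdot\Gamma_j)$ defines a Dynkin diagram $\cD(X)$. Our purpose is to give a simpler proof of the main result of that paper:

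\begin{theorem}[{\cite[Theorem 1]{MOSW}}]\label{thm:main}
For every FT-manifold $X$ the diagram $\cD(X)$ is finite, i.e. it is the Dynkin diagram of a finite dimensional semisimple Lie algebra.
\end{theorem}

We know of two earlier methods. The original one uses the structure of the contractions of manifolds with nef tangent bundle, classifies FT-manifolds of Picard number two, and then argues by induction, excluding affine diagrams by means of rational curves.

The second is due to Occhetta, Sol\'a Conde, Watanabe and Wi\'sniewski \cite[Section~2]{OSWW}, who removed the nefness assumption. Grojnowski and Shepherd-Barron \cite[Sections 2 and 3]{GSB} extended it to projective schemes over any base. There each fibration defines a reflection of $N^1(X)$, and a duality for direct images shows that a translate of the Euler characteristic polynomial, or its leading term, is anti-invariant under the group $W$ generated by these reflections. This bounds the number of reflecting hyperplanes. A further argument proves that $W$ is finite, and an invariant scalar product then yields the theorem. Both papers go on to show that $X\cong G/B$. Let us also mention that a long recent preprint of Jiang and Li \cite{JL} announces a proof of Conjecture \ref{conj:CP}. None of these results will be used here.

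We start instead from a criterion of Vinberg, by which it is enough to find {\it one} divisor $L=\sum a_iK_i$, with $a_i\geq 0$, that is negative on every $\Gamma_j$. On $G/B$ the canonical divisor will do, but on $X$ we do not know beforehand that $K_X$ has this form. So we keep just one feature of $K_X$, and choose a divisor $L=\sum a_iK_i$ having cohomology in the highest possible degree. If $L\cdot\Gamma_j$ were nonnegative, filtering sections on the fibers by their order of vanishing would show that some $L+tK_j$ has cohomology one degree higher. This remark replaces the duality statement, the anti-invariant polynomial and the group $W$. From the second method we retain only a computation on a ruled surface, which gives the signs of the numbers $K_i\cdot\Gamma_j$.

The argument needs neither the smoothness of $X$ nor any positivity of its tangent bundle. We therefore prove Theorem \ref{thm:main} in the following stronger form, which is due to Grojnowski and Shepherd-Barron.

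\begin{theorem}\label{thm:general}
Let $\pi_i:X\to X_i$, $i=1,\dots,n$, be smooth $\P^1$-fibrations between projective varieties over an algebraically closed field, none of which contracts the fibers of another. Then $(-K_i\cdot\Gamma_j)$ is the Cartan matrix of a finite dimensional complex semisimple Lie algebra.
\end{theorem}

The proof consists of Lemmas \ref{lem:vinberg}, \ref{lem:signs} and \ref{lem:raise} and Proposition \ref{prop:negative}, and it ends in Section \ref{sec:main}. The last section is not needed for it. There we recover the application given in \cite{MOSW}, by constructing the tautological flag of vector bundles directly on $X$:

\begin{theorem}[{\cite[Theorem 2]{MOSW}}]\label{thm:An}
An FT-manifold with Dynkin diagram $A_n$ is isomorphic to the manifold of complete flags in $\C^{n+1}$.
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

Varieties are integral and defined over an algebraically closed field, which is $\C$ whenever we speak of Fano manifolds. We do not distinguish between line bundles and classes of Cartier divisors, and we write them additively.

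\subsection{Cohomology on $\P^1$-fibrations}\label{ssec:fibrations}

A {\it smooth $\P^1$-fibration} is a smooth projective morphism $\pi:X\to Y$ whose fibers are isomorphic to $\P^1$. We do not assume it to be the projectivization of a vector bundle. Let $\Gamma$ be a fiber and $K$ the relative canonical bundle.

If a line bundle $L$ has degree $l=L\cdot\Gamma\geq-1$, then $R^1\pi_*L=0$, and $\pi_*L$ is a vector bundle of rank $l+1$ whose formation commutes with base change. Moreover $\pi_*K=0$ and $R^1\pi_*K\cong\cO_Y$. Hence the Leray spectral sequence and the projection formula give, for all $q$,
\begin{align}
H^q(X,L)&\cong H^q(Y,\pi_*L)&&\text{if }L\cdot\Gamma\geq -1,\label{eq:leray0}\\
H^{q+1}(X,\pi^*\cW\otimes K)&\cong H^q(Y,\cW)&&\text{for every vector bundle $\cW$ on $Y$.}\label{eq:leray1}
\end{align}

\subsection{Cartan matrices and Dynkin diagrams}\label{ssec:cartan}

A {\it generalized Cartan matrix} is a square integer matrix $M=(m_{ij})$ such that $m_{ii}=2$, $m_{ij}\leq0$ for $i\neq j$, and $m_{ij}=0$ if and only if $m_{ji}=0$. In its {\it Dynkin diagram} two nodes $i\neq j$ are joined by $m_{ij}m_{ji}$ edges, with an arrow pointing to $j$ when $m_{ij}<m_{ji}$.

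We say that $M$ is of {\it finite type} if there are real numbers $d_j>0$ such that $(m_{ij}d_j)$ is symmetric and positive definite. Equivalently, $m_{ij}=2(\alpha_i,\alpha_j)/(\alpha_j,\alpha_j)$ for a basis $\{\alpha_i\}$ of a Euclidean space. In that case $m_{ij}m_{ji}\leq 3$ for $i\neq j$, by the Cauchy--Schwarz inequality. The Cartan--Killing classification then says that the components of the diagram are of types $A_k$, $B_k$, $C_k$, $D_k$, $E_6$, $E_7$, $E_8$, $F_4$ or $G_2$, and that $M$ is the Cartan matrix of a finite dimensional semisimple Lie algebra \cite[11.4, 12.1 and 18.4]{H}.

The next lemma is the easy half of Vinberg's criterion (\cite{V}, see also \cite[Chapter~4]{Kac}). We include its proof.

\begin{lemma}\label{lem:vinberg}
Let $M$ be an $n\times n$ generalized Cartan matrix. If there are numbers $a_i\geq 0$ such that $c_j:=\sum_i a_im_{ij}>0$ for every $j$, then $M$ is of finite type.
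\end{lemma}

\begin{proof}
The hypothesis reads $2a_j>\sum_{i\neq j}|m_{ij}|a_i$, so every $a_j$ is positive. The simple graph underlying the diagram has no cycle, since the inequality would fail at a node of the cycle where $a_j$ is least. Moving outwards from one node in each component, we can therefore choose $d_j>0$ so that $b_{ij}:=m_{ij}d_j$ is symmetric. For every nonzero $x\in\R^n$ we then have
$$
\sum_{i,j}b_{ij}(a_ix_i)(a_jx_j)=\sum_j a_jc_jd_j\,x_j^2+\sum_{i<j}|b_{ij}|\,a_ia_j(x_i-x_j)^2>0,
$$
so $(b_{ij})$ is positive definite.
\end{proof}

\section{Flag-Type manifolds and their Cartan matrices}\label{sec:FT}

\begin{notation}\label{not:X}
Let $\pi_i:X\to X_i$, $i=1,\dots,n$, be smooth $\P^1$-fibrations between projective varieties. We write $K_i$ for the relative canonical bundle of $\pi_i$ and $\Gamma_i$ for any of its fibers, which are all numerically equivalent. We assume that $\pi_j$ does not contract $\Gamma_i$ when $i\neq j$.
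\end{notation}

The elementary contractions of an FT-manifold are of this kind. Indeed, by the Cone and Contraction Theorems, they correspond bijectively to the finitely many extremal rays of the Mori cone. In this case the classes of $\Gamma_1,\dots,\Gamma_n$ generate that cone, and so they span $N_1(X)$.

\begin{definition}
The {\it Cartan matrix} $M(X)$ has entries $m_{ij}:=-K_i\cdot\Gamma_j$. Its Dynkin diagram is denoted by $\cD(X)$.
\end{definition}

The following lemma shows that $\cD(X)$ makes sense. The statement is known, and so is the idea of reading it off a ruled surface; see \cite[Lemma 2.14]{OSWW} and especially \cite[Section 2]{GSB}.

\begin{lemma}\label{lem:signs}
In the setting of Notation \ref{not:X}, $M(X)$ is a generalized Cartan matrix.
\end{lemma}

\begin{proof}
Clearly $m_{ii}=2$. Let $i\neq j$, and take $\Gamma_i$ and $\Gamma_j$ through the same point. The ruled surface $S:=\Gamma_j\times_{X_i}X\to\Gamma_j$ maps finitely onto the irreducible surface $S_{ij}:=\pi_i^{-1}(\pi_i(\Gamma_j))$, which contains $\Gamma_i$. The inclusion $\Gamma_j\subset X$ gives a section $C\subset S$, whose normal bundle is $-K_i|_{\Gamma_j}$, so that $C^2=m_{ij}$.

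Let $R$ be a fiber of the ruling, and $H$ the pull-back to $S$ of an ample divisor on $X_j$. Since $H\cdot C=0$ and $h:=H\cdot R>0$, we have $H\equiv h(C-m_{ij}R)$. As $H$ is nef,
$$0\leq H^2=-h^2m_{ij}.$$
Thus $m_{ij}\leq 0$, with equality if and only if $\pi_j(S_{ij})$ is a curve. In that case this curve is $\pi_j(\Gamma_i)$, so $S_{ij}\subset S_{ji}$, and the two surfaces coincide. Then $\pi_i(S_{ji})=\pi_i(\Gamma_j)$ is a curve too, which means that $m_{ji}=0$.
\end{proof}

\section{Finiteness of Dynkin diagrams of FT-manifolds}\label{sec:main}

In this section we produce the numbers $a_i$ required by Lemma \ref{lem:vinberg}. We need one auxiliary statement, which concerns a single fibration. The filtration in its proof is classical on $G/B$, where it underlies Demazure's proof of Bott's theorem \cite{Dem}.

\begin{lemma}\label{lem:raise}
Let $\pi:X\to Y$, $K$ and $\Gamma$ be as in Section \ref{ssec:fibrations}, and let $L$ be a line bundle with $l:=L\cdot\Gamma\geq 0$. If $H^q(X,L)\neq 0$, then $H^{q+1}(X,L+tK)\neq 0$ for some $t\in\{1,\dots,l+1\}$.
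\end{lemma}

\begin{proof}
Set $\cV:=\pi^*\pi_*L$. By (\ref{eq:leray1}) and (\ref{eq:leray0}),
$$
H^{q+1}(X,\cV\otimes K)\cong H^q(Y,\pi_*L)\cong H^q(X,L)\neq 0.
$$
It is therefore enough to show that $\cV$ has a filtration with quotients
$$L,\quad L+K,\quad\dots,\quad L+lK.$$

The fiber of $\cV$ at a point $x$ is the space of sections of $L$ on the curve $\Gamma$ through $x$, and we filter it by the order of vanishing at $x$. To be precise, let $p_1,p_2$ be the projections of $X\times_YX$. The diagonal $\Delta$ is a Cartier divisor with conormal bundle $K$. For $0\leq s\leq l+1$, the line bundle $p_2^*L-s\Delta$ has degree $l-s\geq-1$ on the fibers of $p_1$, so its first direct image vanishes. Hence the sheaves $\cV_s:=p_{1*}(p_2^*L-s\Delta)$ satisfy $\cV_0=\cV$ and $\cV_{l+1}=0$, and restriction to $\Delta$ gives $\cV_s/\cV_{s+1}\cong L+sK$ for $0\leq s\leq l$.
\end{proof}

\begin{proposition}\label{prop:negative}
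In the setting of Notation \ref{not:X}, there are integers $a_i\geq 0$ such that $L=\sum_ia_iK_i$ satisfies $L\cdot\Gamma_j<0$ for every $j$.
\end{proposition}

\begin{proof}
Consider the pairs $(L,q)$ such that $L=\sum_i a_iK_i$ with integers $a_i\geq 0$, and $H^q(X,L)\neq0$. The pair $(\cO_X,0)$ is one of them, and all of them have $q\leq\dim X$. Choose one with $q$ maximal. If $L\cdot\Gamma_j\geq 0$ for some $j$, then Lemma \ref{lem:raise} provides a pair $(L+tK_j,q+1)$, a contradiction.
\end{proof}

The main theorem now follows.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:general}]
By Lemma \ref{lem:signs}, $M(X)$ is a generalized Cartan matrix. The integers of Proposition \ref{prop:negative} satisfy $\sum_ia_im_{ij}=-L\cdot\Gamma_j>0$ for every $j$, so $M(X)$ is of finite type by Lemma \ref{lem:vinberg}. This is Theorem \ref{thm:general}, and Theorem \ref{thm:main} is the case in which the $\pi_i$ are the elementary contractions of an FT-manifold.
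\end{proof}

\begin{remark}
In particular $M(X)$ is nonsingular, so the classes of the $\Gamma_i$ are linearly independent. For an FT-manifold it follows that $n$ is the Picard number and that the Mori cone is simplicial. These facts, like the bound $m_{ij}m_{ji}\leq 3$ for $i\neq j$, are preliminary steps in \cite{MOSW}, whereas here they are consequences.
\end{remark}

\begin{remark}
For complex manifolds one may take $t=l+1$ in Lemma \ref{lem:raise}, by the duality of \cite{Dem} and \cite[Lemma 2.3]{OSWW}. The passage from $L$ to $L+tK_j$ then acts on the numbers $L\cdot\Gamma_i+1$ as a move of Mozes' numbers game, whose termination is known to characterize finite diagrams \cite{DE}. The proof above never needs the value of $t$. This is why it can dispense with duality and works in every characteristic.
\end{remark}

\section{Homogeneity of FT-manifolds of type $A_n$}\label{sec:An}

Let now $X$ be an FT-manifold with $\cD(X)=A_n$, its nodes being numbered consecutively. Set $L_0:=\cO_X$ and $L_k:=-(K_1+\dots+K_k)$ for $1\leq k\leq n$, so that
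\begin{equation}\label{eq:degrees}
L_k\cdot\Gamma_i=\delta_{i,1}+\delta_{k,i}-\delta_{k,i-1}.
\end{equation}
We will assemble these line bundles into a vector bundle, and show that it is trivial up to a twist. The extension classes involved are those used in \cite{OSWW,GSB} to describe Bott--Samelson varieties. Note that, by (\ref{eq:leray0}), a line bundle of degree $-1$ on some $\Gamma_i$ has no cohomology.

\begin{lemma}\label{lem:bundle}
There are vector bundles $0=\cE_{-1}\subset\cE_0\subset\dots\subset\cE_n=\cE$ on $X$, with $\cE_k/\cE_{k-1}\cong L_k$, such that $\cE$ restricts to $\cO_{\P^1}(\delta_{i,1})^{\oplus(n+1)}$ on every fiber of $\pi_i$, for all $i$.
\end{lemma}

\begin{proof}
Set $\cE_0:=L_0$, and suppose that $\cE_{k-1}$ has been constructed. For $a\leq k-2$ the line bundle $L_a-L_k$ has degree $-1$ on $\Gamma_k$, so $\cE_{k-2}\otimes L_k^\vee$ has no cohomology. Therefore
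$$
\Ext^1(L_k,\cE_{k-1})\cong\Ext^1(L_k,L_{k-1})=H^1(X,K_k)\cong H^0(X_k,R^1\pi_{k*}K_k)\cong\C.
$$
Let $\cE_k$ be the extension defined by a generator. The corresponding section of $R^1\pi_{k*}K_k\cong\cO_{X_k}$ vanishes nowhere, so the extension $\cE_k/\cE_{k-2}$ of $L_k$ by $L_{k-1}$ splits on no fiber of $\pi_k$.

Now restrict $\cE$ to a fiber of $\pi_i$ and twist it by $\cO_{\P^1}(-\delta_{i,1})$. By (\ref{eq:degrees}), $\cE_i/\cE_{i-2}$ becomes a nonsplit extension of $\cO_{\P^1}(1)$ by $\cO_{\P^1}(-1)$, hence a trivial bundle. The $L_k$ with $k\neq i-1,i$ become trivial as well. We conclude because $H^1(\P^1,\cO_{\P^1})=0$.
\end{proof}

The next statement is in the spirit of the triviality criteria of \cite[Proposition~1.2]{AW} and \cite{MOS}.

\begin{proposition}\label{prop:trivial}
The bundle $\cV:=\cE\otimes\cE^\vee$ is trivial.
\end{proposition}

\begin{proof}
Recall first that any two points of $X$ are joined by a chain of fibers of the $\pi_i$. In fact, by \cite[Theorem IV.4.16]{Ko}, a dense open subset of $X$ admits a proper morphism whose fibers are the equivalence classes defined by such chains. If its image were not a point, the closure of the preimage of a divisor would be a nonzero effective divisor of degree zero on all the $\Gamma_i$. This is impossible, since they span $N_1(X)$.

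Following \cite[Construction 2]{MOSW}, start with a point $Z_0\in X$ and form successively $Z_k:=Z_{k-1}\times_{X_{i_k}}X$, mapping to $X$ by the second projection. By chain connectedness, we can choose the indices so that the dimension of the image grows at each step, until we reach a generically finite surjection $f:Z\to X$ from a smooth projective variety. By Lemma \ref{lem:bundle}, $\cV$ is trivial on the fibers of every $\pi_i$, hence it is a pull-back from every $X_i$. Its pull-back to $Z_k$ thus comes from its pull-back to $Z_{k-1}$, and $f^*\cV$ is trivial by induction.

It follows that a nonzero section of $\cV$ vanishes nowhere, so it is enough to prove that $h^0(X,\cV)\geq r$, where $r$ is the rank of $\cV$. It also follows that the rational Chern classes of $\cV$ vanish, so Riemann--Roch gives $\chi(\cV)=r\chi(\cO_X)=r$. We are left with showing that $H^q(X,\cV)=0$ for $q\geq 2$.

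The bundle $\cV$ is filtered by the line bundles $L_a-L_b$. By (\ref{eq:degrees}), each of them has degree $-1$ on some $\Gamma_i$, or is nef, or equals some $K_i$. In the first case it has no cohomology, and in the second Kodaira vanishing applies because $X$ is Fano. In the third, (\ref{eq:leray1}) and (\ref{eq:leray0}) give $H^q(X,K_i)\cong H^{q-1}(X,\cO_X)=0$ for $q\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:An}]
By Proposition \ref{prop:trivial}, evaluation at a point identifies the algebra of endomorphisms of $\cE$ with a full matrix algebra. Its matrix units give a splitting $\cE\cong N^{\oplus(n+1)}$, where $N$ is a line bundle with $N\cdot\Gamma_i=\delta_{i,1}$. The subbundles $\cE_k\otimes N^\vee$ of $\cO_X^{\oplus(n+1)}$ then define a morphism $g:X\to F$ to the manifold of complete flags in $\C^{n+1}$.

By (\ref{eq:degrees}), the degree of $\cE_k\otimes N^\vee$ on $\Gamma_i$ is $-1$ for $k=i-1$, and zero otherwise. A subbundle of degree zero of a trivial bundle on $\P^1$ is constant. Hence $g$ maps each fiber of $\pi_i$ isomorphically onto a pencil of flags in which only the $i$-dimensional subspace moves. Since $F$ is chain connected by such pencils, $g$ is surjective.

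Moreover $g^*K_F\cdot\Gamma_i=-2=K_X\cdot\Gamma_i$ for every $i$, so $g^*K_F\equiv K_X$. As $-K_X$ is ample, $g$ is finite. Its ramification divisor is numerically trivial, hence zero, so $g$ is \'etale. Since $F$ is simply connected, $g$ is an isomorphism.
\end{proof}

\end{document}
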